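\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\tr}{\operatorname{tr}}

\title{The phase anomaly of quantum hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum hyperbolic field theories of Baseilhac and Benedetti assign
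to $3$-dimensional bordisms with $PSL(2,\C)$-characters tensors that are
defined up to roots of unity. We remove this ambiguity for every odd
level $N$. After multiplication by an $N$th root of a power of the
Chern--Simons invariant, the amplitudes become exact invariants of
bordisms with a $p_1$-structure, and they obey the gluing law exactly.
Closed manifolds with a framed link receive canonical complex numbers.
The main step is to show that a global charge determines a
$p_1$-structure, whose variation under each move is the phase of the
corresponding identity of matrix dilogarithms. We also prove that the
anomaly is genuine. No rescaling of the matrix dilogarithms makes these
identities exact, and the uncorrected state sum of the figure-eight knot
complement has monodromy of order $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we remove the phase ambiguity of the {\it quantum
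hyperbolic field theories} (QHFT) of Baseilhac and Benedetti \cite{BB3},
and we determine where it comes from.
\smallskip

These theories are indexed by an odd integer $N$. Their input is a
bordism $\Bb$, made of a compact oriented $3$-manifold, a tangle, a
$PSL(2,\C)$-character and some cohomological weights. Their output is a
tensor $\Hh_N(\Bb)$, the {\it amplitude}, which is a state sum of matrix
dilogarithms over a decorated triangulation. The main theorem of
\cite{BB3} (Theorem 5.4) says that it is independent of the triangulation
up to sign and $N$th roots of unity. The sign was fixed in \cite{BB4}.
That paper lists the existence and the meaning of a phase anomaly as one
of the two main open issues of the theory, and recent work still treats
the invariants modulo roots of unity \cite{BBA}.
\smallskip

Put $\kappa=(N^2-1)/4$ and $\eta=e^{2\pi i\kappa/N}$, a primitive $N$th
root of unity. Let $\Ss=\Hh_1^2$ be the exponentiated
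Cheeger--Chern--Simons invariant, which has no ambiguity. We attach to
$\Bb$ a $\Z$-torsor of {\it $p_1$-structures} on the exterior of the
tangle. For each of them, say $\phi$, we define a tensor
$\hH_N(\Bb,\phi)$ with no indeterminacy, such that
$$\hH_N(\Bb,\phi)=s\,\Hh_N(\Bb)\ \text{ with }\ s^N=\Ss(\Bb)^\kappa,
\qquad \hH_N(\Bb,\phi+1)=\eta\,\hH_N(\Bb,\phi).$$
These tensors are holomorphic in the geometric parameters and compose
exactly (Theorem \ref{main}). So a determination of the amplitude is
specified by an $N$th root of $\Ss^\kappa$ and a $p_1$-structure modulo
$N$.
\smallskip

For a closed manifold $W$ with a framed link $L$, the signature theorem
selects a $p_1$-structure, and the partition functions become complex
numbers (Theorem \ref{closed}). In particular the invariant
$H_N(W,L,\rho)$ of \cite{BB1,BB2} has a canonical representative in
$\C$, continuous in $\rho$.
\smallskip

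One might hope for more, namely that a better choice of branches makes
the original theory exact. We disprove this in two ways. No rescaling of
the matrix dilogarithms makes all the moves exact, so a non-local
correction is needed (Proposition \ref{nogo}). For the figure-eight knot
complement, $\Hh_N$ has monodromy of order $N$ along a closed loop of
parameters, so the Chern--Simons factor is needed too (Proposition
\ref{eight}).
\smallskip

The closest earlier work is the following. Garoufalidis and Kashaev
\cite{GK} showed that the cyclic dilogarithm, corrected by an $N$th root
of the exponentiated classical dilogarithm, is a single-valued function.
McPhail-Snyder used this function to define invariants of tangle and link
exteriors in $S^3$ without phase ambiguity \cite{M1}, and to prove an
exact pentagon relation \cite{M2}. He also predicted in \cite{M1} that
his invariants differ from the quantum hyperbolic ones by an $N$th root
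of the Chern--Simons invariant. Our Lemmas \ref{G} and \ref{basic} are
variants of the single-valuedness and pentagon results, adapted to odd
flattenings. Ishibashi \cite{I} treats the phases in the Ptolemy groupoid
of a surface by choosing compatible branches. These works do not cover
general $3$-manifolds, nor the phase that comes from the charges.

Such a phase also occurs in the Teichm\"uller TQFT. Andersen and Kashaev
\cite{AK} absorb it in a formal real parameter, the level, which they
describe as an analogue of a framing. Its change in a $2\to3$ move is a
multiple of the quantity $\Theta$ below. Our main new step, Proposition
\ref{top}, shows that $\Theta$ measures the change of an actual
$p_1$-structure. The connection used there is abelian away from the dual
graph of the triangulation, an idea related to the abelianization of
Freed and Neitzke \cite{FN}. The use of $p_1$-structures to resolve
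anomalies goes back to \cite{At,BHMV}.

\begin{remark}
As in \cite{BB3}, all triangulations are branched. We do not treat the
weakly branched state sums of \cite{BB4}, and we do not compare our
invariants with those of \cite{M1}.
\end{remark}

Section \ref{QHG} defines the exact matrix dilogarithms and computes the
phase of every move. Section \ref{CHARGES} constructs the $p_1$-structure
of a charge and computes its variation. The two computations are combined
in Section \ref{FUNCTOR}. Section \ref{CLOSED} deals with closed
manifolds and with the two negative results.
\medskip

{\bf Convention.} We fix $N=2m+1\geq3$ and $\zeta=e^{2\pi i/N}$. Then
$\kappa=m(m+1)$ is even, $4\kappa\equiv-1$ mod $N$, and
$\eta=\zeta^{-m^2}$. For real $t$ we write $\eta^t=e^{2\pi i\kappa t/N}$.
Boundaries are oriented with the outward normal first. Statements of
\cite{BB3} are numbered as in the arXiv version.

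\section{Exact universal QHG}\label{QHG}

\subsection{Building blocks}
We start from the objects of \cite[Section 2]{BB3}.
\medskip

\noindent{\bf Flat/charged tetrahedra.} Let $\Delta$ be an oriented
tetrahedron with a {\it branching}, that is, a numbering $0,1,2,3$ of its
vertices. Its sign $\epsilon$ is $1$ if the edges $01,02,03$ form a
positive frame, and $-1$ otherwise. The edges $01,23$ have {\it type}
$0$, the edges $12,03$ have type $1$, and the edges $02,13$ have type
$2$. Types are read modulo $3$. When $\epsilon=1$, the types $0,1,2$ run
counterclockwise around each vertex, seen from outside.

We call $\Delta$ {\it flat/charged} if the edges of type $j$ carry a
modulus $w_j$, a log-branch $l_j\in\C$ and a charge $c_j\in\Z$, with
$$w_0=w\in\C\setminus\{0,1\},\quad w_{j+1}=\frac1{1-w_j},\quad
e^{l_j}=\pm w_j,\quad \sum l_j=0,\quad \sum c_j=1.$$
Put $x=l_0-\epsilon\pi ic_0$ and $y=-(l_1-\epsilon\pi ic_1)$. Then
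$(w,x,y)$ is a point of
$$\widehat\C=\{(w,x,y):\ e^x=\pm w,\ e^y=\pm(1-w)\},$$
where the two signs are independent. We often omit $w$ from the notation.
Let $u$ be the $N$th root of $w$ equal to $\pm e^{x/N}$, and $v$ the
$N$th root of $1-w$ equal to $\pm e^{y/N}$. These are the parameters
$w_0'$ and $1/w_1'$ of \cite{BB3}.
\medskip

\noindent{\bf Matrix dilogarithms.} Put
$$\omega(u,v|n)=\prod_{j=1}^n\frac{v}{1-u\zeta^j},\qquad
[u]=\frac{1-u^N}{N(1-u)},\qquad
g(u)=\prod_{j=1}^{N-1}(1-u\zeta^{-j})^{j/N},$$
and $h=g/g(1)$. The function $\omega$ has period $N$ in $n$. Give the
face opposite to the vertex $a$ an index $s_a\in\Z/N\Z$, let $\delta$ be
the Kronecker symbol modulo $N$, and set
\begin{align*}
L^{+}&=\zeta^{s_0s_3+(m+1)s_3^2}\ \omega(u,v|s_2-s_3)\
\delta(s_0+s_2-s_1),\\
L^{-}&=[u]\ \zeta^{-s_0s_3-(m+1)s_3^2}\
\omega(u/\zeta,v|s_2-s_3)^{-1}\ \delta(s_0+s_2-s_1).
\end{align*}
The matrix dilogarithm of \cite{BB2,BB3} is
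$\Rr_N(\Delta)=(u^{c_1}v^{c_0})^{-m}h(u)^{\epsilon}L^{\epsilon}$.

Neumann's dilogarithm \cite{N} is the holomorphic map
$R:\widehat\C\to\C/\pi^2\Z$ given, for $x=\log w+p\pi i$ and
$y=\log(1-w)+q\pi i$, by
$$R={\rm Li}_2(w)+\tfrac12\log w\log(1-w)
+\tfrac{\pi i}{2}\bigl(p\log(1-w)-q\log w\bigr)-\tfrac{\pi^2}{6}.$$
We have $dR=\frac12(x\,dy-y\,dx)$, and for integers $p,q$,
\begin{equation}\label{Rshift}
R(x+p\pi i,y+q\pi i)\equiv R(x,y)+\tfrac{\pi i}{2}(py-qx)
\pmod{\pi^2/2}.
\end{equation}
We put $\Ss(\Delta)=\exp\bigl(2\epsilon R(l_0,-l_1)/\pi i\bigr)$.
\medskip

\noindent{\bf Exact matrix dilogarithms.} Define
$$G(x,y)=h(u)\exp\left(\frac{2\kappa}{\pi iN}\left(
\int_{-\infty}^{x}x\,d\log(1-w)-\frac{xy}{2}-\frac{\pi^2}{6}
\right)\right).$$
Here the integral and $h(u)$ are continued along the same path, starting
from ${\rm Re}\,x=-\infty$, where $u=0$ and $g=1$.

\begin{lem}\label{G}
The function $G$ is single-valued, holomorphic and nowhere zero on
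$\widehat\C$. It satisfies $G^N=h(u)^N\exp(2\kappa R/\pi i)$, and for
integers $p,q$,
\begin{gather}
G(x+2\pi i,y)=\frac{v^{1+2\kappa}}{1-u\zeta}\,G(x,y),\qquad
G(x,y+2\pi i)=u^{-2\kappa}G(x,y),\label{small}\\
G(x+N\pi ip,\,y+N\pi iq)=e^{\kappa(py-qx)}G(x,y).\label{big}
\end{gather}
\end{lem}

\begin{proof}
Write $G=\psi\exp\bigl(-\frac{\kappa}{\pi iN}(xy+\pi^2/3)\bigr)$. For
each choice of the sign in $w=\pm e^x$, the factor $\psi$ depends on $x$
alone. The poles of $d\log\psi$ are at the points $x=n\pi i$ where $w=1$.
There $u=\zeta^j$ with $0\leq j<N$ and $2j\equiv n$ mod $N$, and the
residue is $(j+2\kappa n)/N$. This is an integer because
$4\kappa\equiv-1$. So $\psi$ is single-valued.

The inner bracket in the definition of $G$ equals $R$ modulo $\pi^2/2$.
As $\kappa$ is even, this gives the formula for $G^N$.

For $|u|<1$ we have $g(u\zeta)=g(u)(1-w)^{1/N}/(1-u\zeta)$, with
principal branches. Hence, for ${\rm Re}\,x<0$,
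$$\psi(x+2\pi i)=\frac{(1-w)^{(1+4\kappa)/N}}{1-u\zeta}\,\psi(x)
=\frac{v^{1+4\kappa}}{1-u\zeta}\,\psi(x),\qquad
\psi(x+N\pi ip)=e^{2\kappa py}\psi(x).$$
These give \eqref{small} and \eqref{big}, again because $\kappa$ is even.
\end{proof}

\begin{defi}
The {\it exact matrix dilogarithm} of $\Delta$ is
$$\hR_N(\Delta)=(u^{c_1}v^{c_0})^{m^2}\,G(x,y)^{\epsilon}\,L^{\epsilon}.$$
\end{defi}

We have $m^2+m=\kappa$ and
$(l_0,-l_1)=(x+\epsilon\pi ic_0,\,y-\epsilon\pi ic_1)$. So Lemma \ref{G}
and \eqref{Rshift} give
\begin{equation}\label{compare}
\hR_N(\Delta)=s\,\Rr_N(\Delta),\qquad s^N=\Ss(\Delta)^\kappa.
\end{equation}

\subsection{Transits and their defects}
When tetrahedra are glued, we require that the branchings match, and we
sum over the index of each glued face. The {\it total} modulus,
log-branch and charge of an edge are $\prod w_j^\epsilon$,
$\sum\epsilon l_j$ and $\sum c_j$, taken over the tetrahedra around it.

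A {\it $2\to3$ transit} replaces two tetrahedra forming a bipyramid by
three tetrahedra around a {\it central edge} $E$, without changing the
totals of the nine old edges. The totals at $E$ are then $1$, $0$ and
$2$.

Two tetrahedra with the same numbered vertices are {\it opposite at an
edge} $E$ if they have opposite signs, equal moduli and log-branches, and
charges that add up to $2$ on the type of $E$ and to $0$ on the other
types. A {\it bubble transit} opens a face and inserts two tetrahedra
opposite at $E$, glued along the three faces through one endpoint of $E$.
The edge of the old face that is opposite to $E$ is the {\it marked
edge}.

We use the following result of \cite[Theorem 2.1 and Lemma 6.7]{BB2},
restated in \cite[Proposition 2.5]{BB3}. It rests on \cite{FK} and
\cite{N}.

\begin{prop}\label{known}
The contractions of the tensors $\Rr_N$ on the two sides of a $2\to3$
transit agree up to a $2N$th root of unity. No transit changes the
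product of the numbers $\Ss(\Delta)$.
\end{prop}

For an edge $E$ of type $j$ in $\Delta$ put
$$\vartheta(\Delta,E)=\epsilon(c_{j+1}-c_{j+2}),\qquad
\tau(\Delta)=\epsilon\,\frac{2c_1-2c_0-1}{12}.$$
The number $\vartheta$ depends on the orientation of $\Delta$ but not on
its branching. For a transit, let $\Theta$ be the sum of
$\vartheta(\Delta,E)$ over the new tetrahedra. Its {\it defect} is
\begin{equation}\label{defect}
d=\frac{\Theta}{12}+\sum_{\rm new}\tau-\sum_{\rm old}\tau\quad(2\to3),
\qquad\qquad
d=\frac{\Theta}{6}+\sum_{\rm new}\tau\quad\text{(bubble)}.
\end{equation}
The second formula makes sense for any pair of opposite tetrahedra.

\begin{lem}\label{inversion}
Let $\Delta,\bar\Delta$ be opposite at an edge $E$ of type $j$, and let
$\Delta$ be positive with charge $c$. Their defect $d$ is $c_1$, $-c_0$,
$0$ for $j=0,1,2$ respectively. The contraction of $\hR_N(\Delta)$ and
$\hR_N(\bar\Delta)$ along the two faces containing $E$ is $\eta^d$ times
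the identity.
\end{lem}

\begin{proof}
The values of $d$ follow from $\Theta=2(c_{j+1}-c_{j+2})$ and
$\sum c_j=1$. The parameters of $\bar\Delta$ are $(x+2\pi i,y)$,
$(x,y-2\pi i)$, $(x,y)$ for $j=0,1,2$. The contractions at the two edges
of a given type are the products of two square matrices in the two
orders. So it is enough to treat one edge of each type. Primes denote the
free indices of $\bar\Delta$.

For $E=23$ we sum over $s_1$ and $s_0$. This forces $s_2=s_2'$ and
$s_3=s_3'$, and $L^+L^-$ gives $N[u\zeta]=v^N/(1-u\zeta)$. By
\eqref{small}, the factors $G$ turn this into
$v^{N-1-2\kappa}=v^{-2m^2}$. The monomials contribute
$(v^2\zeta^{-c_1})^{m^2}$. The product is $\eta^{c_1}$.

For the other types put $n=s_2-s_3$ and $r=s_3-s_3'$, with $0\leq r<N$,
and let $\Omega_r(n)=\omega(u,v|n)/\omega(u/\zeta,v|n+r)$. If $r>0$, this
is a polynomial of degree $r-1$ in $\zeta^n$. Also
$\Omega_0(n)=(1-u)/(1-u\zeta^n)$.

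For $E=03$ we sum over $s_1$ and $s_2$, which forces $s_0=s_0'$. Up to a
factor that is $1$ when $r=0$, the product $L^+L^-$ gives
$$[u]\sum_n\zeta^{n+r}\Omega_r(n)=u^{N-1}\delta(r).$$
The factors $G$ contribute $u^{-2\kappa}$ and the monomials contribute
$(u^2\zeta^{c_0})^{m^2}$. The product is $\eta^{-c_0}$.

For $E=13$ we sum over $s_0$ and $s_2$, which forces $s_1=s_1'$. In the
same way we get $[u]\sum_n\zeta^{-nr}\Omega_r(n)=\delta(r)$, and the
other scalars cancel.
\end{proof}

In a $2\to3$ transit the branchings order the five vertices $0,\dots,4$.
Let $\Delta^i$ be the tetrahedron that omits $i$. The {\it basic} transit
goes from $\Delta^1,\Delta^3$ to $\Delta^0,\Delta^2,\Delta^4$, with all
signs positive. Its central edge is $13$. The conditions at the edges
$34,01,23,12,04$ read
\begin{equation}\label{linear}
x_1=x_0+x_2,\quad x_3=x_2+x_4,\quad y_0=y_1+x_4,\quad y_4=y_3+x_0,\quad
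y_2=y_1+y_3,
\end{equation}
and they imply the conditions at the other five edges. The pairs
$(p_i,q_i)=(c_0,-c_1)(\Delta^i)$ satisfy the same relations. The moduli
$z_i=w(\Delta^i)$ are
\begin{equation}\label{moduli}
(z_0,\dots,z_4)=\Bigl(a,\ \frac{a+b-1}{b},\ \frac{a+b-1}{ab},\
\frac{a+b-1}{a},\ b\Bigr).
\end{equation}
Substitution shows that any two solutions of \eqref{linear} satisfy
\begin{equation}\label{isotropy}
\sum_i(-1)^i(x_iy_i'-y_ix_i')=0.
\end{equation}
The central edge has types $2,1,2$ in $\Delta^0,\Delta^2,\Delta^4$. Using
\eqref{linear} we find
\begin{gather}
\Theta=(p_0+q_0)+(1-2p_2+q_2)+(p_4+q_4)
=1+2\sum_i(-1)^i(p_i+q_i),\label{theta}\\
\vartheta(\Delta^1,04)+\vartheta(\Delta^3,04)
=2\vartheta(\Delta^2,13)-\vartheta(\Delta^0,13)-\vartheta(\Delta^4,13).
\label{flip}
\end{gather}
Indeed, both sides of \eqref{flip} equal $2-2p_0-4p_2-2p_4+q_2$.

\begin{lem}\label{basic}
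A basic transit has defect $0$, and the contractions of the tensors
$\hR_N$ on its two sides are equal.
\end{lem}

\begin{proof}
We have $\tau(\Delta^i)=-(2p_i+2q_i+1)/12$, so $d=0$ by \eqref{theta}.
The pairs $(u_i,v_i)$ satisfy \eqref{linear} multiplicatively. Hence the
monomials $u^{c_1}v^{c_0}$ cancel by \eqref{isotropy}, and it remains to
compare the contractions of the tensors $GL^+$.

Let $\Ff\subset\widehat\C^5$ be the manifold defined by \eqref{linear}
and \eqref{moduli}. Each of its points comes from a basic transit with
all charges equal to $(0,0,1)$, for which $\Rr_N=hL^+$. The contraction
of the two old tensors is non-zero, since it is a product of invertible
matrices. By Proposition \ref{known}, the contraction of the three new
ones is a multiple $f$ of it, and $f$ is holomorphic on $\Ff$. By the
same proposition and \eqref{compare}, $f^{2N}=1$. So $f$ is locally
constant.

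Let $\Ff_0\subset\Ff$ be the part where $e^{x_i}=z_i$ and $e^{y_i}=1-z_i$
for all $i$. It is the covering of the complement of five lines in the
$(a,b)$-plane defined by the logarithms of $z_0$, $z_2$, $z_4$, $1-z_1$
and $1-z_3$. These functions generate the same multiplicative group as
the equations $a$, $b$, $1-a$, $1-b$, $a+b-1$ of the lines. Hence $\Ff_0$
is connected. As $N$ is odd, every point of $\Ff$ is obtained from a
point of $\Ff_0$ by adding $N\pi i$ times an integer solution of
\eqref{linear}. This changes no $u_i$ or $v_i$, and by \eqref{big} and
\eqref{isotropy} it does not change $f$. So $f$ is constant.

Finally let $a,b$ increase to $1$, with real logarithms. Then $G\to1$ and
$\omega(u,v|n)\to\delta(n)$ for all five tetrahedra. With all boundary
indices equal to $0$, both contractions tend to $1$. Thus $f=1$.
\end{proof}

\begin{prop}\label{transit}
The defect $d$ of any transit is an integer. A $2\to3$ transit multiplies
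the contraction of the tensors $\hR_N$ by $\eta^d$, and a bubble transit
multiplies it by $N\eta^d$.
\end{prop}

\begin{proof}
For a bubble this is Lemma \ref{inversion}, the sum over the third face
giving the factor $N$.

There are twenty kinds of $2\to3$ transits, determined by the central
edge and an orientation of the ordered $4$-simplex. Suppose that the
claim holds for one kind. Consider such a transit $A,B\to C,D,F$, with
central edge $E$ and defect $d$. Let $E'$ be the edge of $C$ opposite to
$E$. Let $\bar C$ be opposite to $C$ at $E'$, and let $d_0$ be the defect
of this pair. Then $D,F\to A,B,\bar C$ is a transit with central edge
$E'$ and the reverse orientation. Indeed, at each of the ten edges the
conditions for the two transits are equivalent. So every transit of the
new kind arises in this way.

Contract both sides of the first identity with $\hR_N(\bar C)$ along the
two faces containing $E'$. By Lemma \ref{inversion}, the new transit
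multiplies the contraction by $\eta^{d_0-d}$. Relation \eqref{flip} does
not involve the branching, so it applies here. It gives
$\Theta'=4\vartheta(C,E)-\Theta$ for the new transit. The pair $C,\bar C$
has $\Theta_0=2\vartheta(C,E)$, so $\Theta'/12=\Theta_0/6-\Theta/12$.
Hence the new defect is the integer $d_0-d$.

We may therefore replace the central edge by any disjoint edge, reversing
the orientation. The disjointness graph of the ten edges is the Petersen
graph, which is connected and contains a cycle of odd length. So all
twenty kinds are reached from the basic one.
\end{proof}

\subsection{Trace tensors}
Let $Z$ be a compact oriented $3$-dimensional pseudomanifold and $L$ a
properly embedded tangle. A {\it distinguished triangulation} $\Tt$ of
$(Z,L)$ is a triangulation $T$ by flat/charged tetrahedra with the
following properties \cite[Section 2.4]{BB3}. The tangle is a union $H$
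of interior edges. It contains exactly the vertices that are manifold
points. The other vertices, the {\it cusps}, have a torus or an annulus
as link. Each interior edge has total modulus $1$ and total log-branch
$0$. Its total charge $C(e)$ is $0$ if $e\subset H$, and $2$ otherwise.

In a transit between such triangulations, $E$ is not in $H$. The marked
edge of a bubble lies in $H$, and is replaced in $H$ by the two new edges
other than $E$.

Let $n_I$ and $n_\partial$ be the numbers of interior and boundary
vertices on $H$. The state sum $\Hh_N(\Tt)$ of \cite{BB3} is
$N^{-n_I-n_\partial/2}$ times the contraction of the tensors $\Rr_N$.
Define $\hH_N(\Tt)$ in the same way from the tensors $\hR_N$, and put
$\Ss(\Tt)=\prod\Ss(\Delta)$. By Proposition \ref{transit}, a transit
$\Tt\to\Tt'$ of defect $d$ gives
\begin{equation}\label{quantum}
\hH_N(\Tt')=\eta^{d}\,\hH_N(\Tt).
\end{equation}

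\section{Charges and $p_1$-structures}\label{CHARGES}

We now show that the defect is the variation of a geometric structure.
Only $T$, $H$ and the charge $c$ are used in this section, and $c$ may be
real valued.

\subsection{Admissible connections}
Let $X$ be the complement in $Z$ of an open regular neighbourhood of $L$
and the cusps. Its boundary consists of $\partial_hX=X\cap\partial Z$ and
of a part $\partial_vX$ made of tori and annuli. We call these {\it
tubes} or {\it cusp sections}, according to whether they surround a
component of $L$ or a cusp.

A {\it connection} will mean a piecewise smooth connection on $TX$,
together with a metric that it preserves. A path $\nabla_t$ is a
connection over $[0,1]\times X$. We denote the integral of its Pontryagin
form by
\begin{equation}\label{P}
P=-\frac1{8\pi^2}\int_{[0,1]\times X}\tr(F\wedge F)
=-\frac1{4\pi^2}\int_0^1dt\int_X\tr(\dot\nabla_t\wedge F_t).
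\end{equation}
A region contributes nothing to $P$ if all the $\nabla_t$ are flat on it.
The same holds if it has an orientation reversing symmetry preserving all
the $\nabla_t$.

Suppose that a connection is flat along a cusp section $A$ and preserves
its normal line. Its {\it periods} are the total angles by which the
tangent of a curve turns relative to a parallel frame. The curves used
are the essential simple closed curves and, if $A$ is an annulus, the
simple arcs joining the two boundary circles orthogonally.

We fix a connection along $\partial_hX$ and values for the periods. They
will be those of the connection $\nabla^c$ constructed below. A
connection is {\it admissible} if it is the given one along $\partial_hX$
and satisfies the following conditions.
\begin{itemize}
\item[(a)] Along each cusp section it is flat, preserves the normal line,
and has the given periods.
\item[(b)] Each tube comes with a foliation by meridians, an
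$\mathfrak{so}(3)$-valued function $\Phi$, and an
$\mathfrak{so}(3)$-valued $1$-form $\beta$ pulled back from the space of
leaves. In the orthonormal frame adapted to the leaves and to the tube,
the connection is the gauge transform of $d+\beta$ by $e^\Phi$. The
values of $\Phi$ on $\partial_hX$ are fixed.
\end{itemize}
The data in (b) are part of the admissible connection. They are canonical
in one case. Suppose that the connection is flat along a foliated tube,
and that on each leaf its form takes values in a single line of
$\mathfrak{so}(3)$ and has integral zero. Then we take for $\Phi$ the
primitive of this form along the leaves with mean zero. Gauging it away
leaves a form $\beta$, which is constant along the leaves by flatness.

\begin{lem}\label{torsor}
Any two admissible connections are joined by a path of admissible
connections, and $P$ does not depend on the path. If the path is induced
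by an isotopy of $X$ fixed near $\partial_hX$, then $P=0$.
\end{lem}

\begin{proof}
The metrics and the foliations by meridians form contractible spaces.
Once they are chosen, the other data form an affine space. So paths
exist, and every loop bounds a disc of admissible connections
$\nabla_{s,t}$. By Stokes' theorem, the value of $P$ on the loop is a
multiple of the integral over this disc of
\begin{equation}\label{AB}
\int_{\partial_vX}\tr(\partial_s\nabla\wedge\partial_t\nabla).
\end{equation}
On a component $A$ of $\partial_vX$, both derivatives are
$d^\nabla$-closed and vanish on $\partial A$. If $A$ is a torus, they are
exact along an essential circle whose holonomy stays in one conjugacy
class: a meridian for a tube, and any essential circle for a cusp
section. In all cases, their classes relative to $\partial A$ can be
represented by forms supported near two disjoint parallel circles. Hence
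\eqref{AB} vanishes.

Let $\psi_t$ be an isotopy. The pull-back of $\nabla$ by
$(t,z)\mapsto\psi_t(z)$ has zero Pontryagin form, since it comes from a
$3$-manifold. It differs from the path $\psi_t^*\nabla$ by a term
$K\,dt$. So $P$ is a multiple of the integral of
$\tr(K\,dt\wedge F_t)$ over $[0,1]\times\partial X$. This vanishes,
because $K=0$ on $\partial_hX$ and $F_t=0$ on $\partial_vX$.
\end{proof}

\begin{defi}
A {\it real $p_1$-structure} on $X$ is a formal sum $[\nabla]+r$, with
$\nabla$ admissible and $r\in\R$, modulo the relations
$[\nabla_1]=[\nabla_0]+P$ for admissible paths.
\end{defi}

By Lemma \ref{torsor} these structures form an $\R$-torsor, on which
isotopies act trivially.

\subsection{The connection of a charge}
We use one model for all tetrahedra.
\medskip

\noindent{\bf Blocks.} Give the truncated tetrahedron a Riemannian metric
that is invariant under its $24$ symmetries and has the following form
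near the boundary. Along each hexagon it is locally a product with an
interval. Near each triangle it is the product of a flat equilateral
triangle and an interval. Near each long edge it is the product of a
plane sector of angle $\pi/3$ and an interval. Such a metric is built
near the triangles and the long edges first, then along the hexagons, and
then extended inside and averaged.

Remove a thin cylindrical neighbourhood of each long edge. The resulting
{\it block} is bounded by four hexagons and by a surface $S$, made of
four truncated triangles and six rectangles. Near $S$ the metric is flat
and has a parallel line field $\xi$, normal to the triangles and directed
along the long edges. For a connection preserving $\xi$, the {\it angle}
of a rectangle is the total turning of the tangent to its short side
relative to a parallel frame. It is $\pi/3$ for the Levi-Civita
connection $\nabla^{LC}$.

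Put $\gamma_j=c_j-1/3$. Choose a closed $1$-form $\alpha_\gamma$ on $S$,
with values in the infinitesimal rotations about $\xi$, that vanishes
near the hexagons. On a rectangle of type $j$ we take $\pi\gamma_j$ times
a fixed bump form of integral $1$ across the rectangle, with the sign
that changes the angle to $\pi c_j$. This extends as a closed form over
the triangles because $\sum\gamma_j=0$. We make $\alpha_\gamma$ linear in
$\gamma$ and, by averaging, equivariant under the symmetries. Extend it
as a closed form to a collar of $S$. Let $\chi$ be a symmetric cut-off
function on the collar, equal to $1$ near $S$, and put
$$\nabla^c=\nabla^{LC}+\chi\,\alpha_\gamma.$$

\begin{lem}\label{variation}
Along a path of charges, the contribution of a block to $P$ is the
integral of the $1$-form
$\Omega=\frac{\epsilon}{2}(\gamma_0\,d\gamma_1-\gamma_1\,d\gamma_0)$.
\end{lem}

\begin{proof}
Write locally $\alpha_\gamma=aJ$, where $J$ generates the rotations about
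$\xi$, so that $\tr J^2=-2$. In the collar $F_t=d\chi\wedge aJ$ and
$\dot\nabla_t=\chi\dot aJ$. By \eqref{P} the contribution is
$\frac1{4\pi^2}\int dt\int_Sa\wedge\dot a$. The integrand vanishes on the
rectangles. On a truncated triangle $a=d\varphi$, and along the boundary
$\varphi$ increases by $\pi\gamma_0,\pi\gamma_1,\pi\gamma_2$, up to a
common sign. These increments occur in counterclockwise order when
$\epsilon=1$. The triangle then contributes
$$\oint\varphi\,d\dot\varphi=\pi^2\Bigl(\tfrac12\gamma_0\dot\gamma_0
+(\gamma_0+\tfrac12\gamma_1)\dot\gamma_1
-\tfrac12\gamma_2\dot\gamma_2\Bigr)
=\frac{\pi^2}{2}(\gamma_0\dot\gamma_1-\gamma_1\dot\gamma_0).$$
There are four triangles, and the order is reversed when $\epsilon=-1$.
\end{proof}

The form $\Omega$ does not depend on the branching. In terms of
$(p,q)=(c_0,-c_1)$ it is
\begin{equation}\label{Omega}
\Omega=\frac{\epsilon}{2}\Bigl(q\,dp-p\,dq+\frac13\,d(p+q)\Bigr).
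\end{equation}

\noindent{\bf Handles.} Glue the blocks along the hexagons as prescribed
by $T$. The rectangles around an interior edge $e$ form an annulus of
total angle $\pi C(e)$. If $e\not\subset H$, attach to it a handle
$D^2\times I$, and extend the metric and the connection as products with
$I$. By the Gauss--Bonnet formula the total curvature on $D^2$ is
$2\pi-\pi C(e)=0$. So we can and do choose the extension to be flat.

For a boundary edge, attach in the same way the product of a half disc
and $I$. Along the diameter we prescribe the Levi-Civita connection plus
$\pi(1-C(e))$ times a fixed bump form, with the sign that allows a flat
extension. The connection along $\partial_hX$ then depends only on the
boundary triangulation and its total charges. Two half handles with
charges $C$ and $2-C$ fit together into a flat handle.

We have built the manifold $X$ with a connection $\nabla^c$. It is flat
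and preserves $\xi$ along $\partial_vX$, and $\xi$ is normal to the cusp
sections. A tube is a chain of annuli, which come alternately from the
vertices and from the edges of $H$. Round the corners between them
symmetrically, and foliate the tube by meridians that are the circles of
the product structure on the edge annuli and near the corners. Along each
leaf, $\xi$ is constant in the adapted frame. So the connection form lies
in one line of $\mathfrak{so}(3)$, and its integral is $\pm\pi C(e)=0$.
Thus $\nabla^c$ is admissible.

The choices made on the handles and tubes range over connected families,
and they affect only regions where the connection is flat. So the real
$p_1$-structure $[\nabla^c]$ does not depend on them.

\subsection{The effect of a transit}
A transit identifies the two exteriors up to isotopy. For a bubble, the
identification pushes the marked edge across the new triangle that
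contains it.

\begin{prop}\label{top}
A transit $(T,H,c)\to(T',H',c')$ preserves the periods. The difference
$[\nabla^{c'}]-[\nabla^c]$ is $\Theta/12$ for a $2\to3$ transit and
$\Theta/6$ for a bubble transit.
\end{prop}

\begin{proof}
In both cases we compute the derivative with respect to the new charges,
and we find the constant by a reflection.
\smallskip

{\it The $2\to3$ transit.} Let $Q$ be the union of the two old blocks,
and $Q'$ the union of the three new blocks and the central handle. Each
is a ball bounded by six hexagons and by a surface $S_Q$, made of five
discs at the vertices and nine strips along the edges. Identify $Q$ with
$Q'$ by a diffeomorphism that is the identity near the hexagons, respects
the discs, the strips and the product structures along them, and commutes
with the reflection in the equatorial plane.

The two connections agree near the hexagons. Along $S_Q$ both are flat
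and preserve $\xi$. They give each strip the same angle, because the
total charges agree. Match the two metrics by a gauge transformation that
preserves $\xi$ and the tangent planes of the strips. The connections
then differ along $S_Q$ by a closed form with zero integral across each
strip. The rest of $S_Q$ consists of discs, so this form has a primitive
that vanishes near the hexagons.

Hence we can join the two connections by a path on $Q$ that is constant
near the hexagons and is induced along $S_Q$ by gauge transformations
trivial near the hexagons. We take it to be a product along the strips.
The angles are constant, so the path extends over the other handles by
flat connections. The periods are constant too, and we get an admissible
path on $X$. Therefore $[\nabla^{c'}]-[\nabla^c]$ is the contribution $D$
of $Q$ to $P$.

Now let the charges of the three new tetrahedra vary in the affine space
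where their central total is $2$, and let the paths vary smoothly with
them. Apply Stokes' theorem to a two-parameter family on $Q$, where $t$
is the path parameter and $s$ moves the charges. The boundary term
\eqref{AB}, taken over $S_Q$, vanishes. Indeed $\partial_s\nabla$ is
closed, and $\partial_t\nabla$ has a primitive that vanishes near the
hexagons. So by Lemma \ref{variation},
$$dD=\sum_{\rm new}\Omega-\sum_{\rm old}\Omega.$$
We may compute this with the basic branching. By \eqref{Omega},
\eqref{isotropy} and \eqref{theta},
$$dD=\frac16\,d\sum_i(-1)^i(p_i+q_i)=\frac{d\Theta}{12}.$$
Give each new tetrahedron the charge $2/3$ on the central edge and $1/6$
on the other two types. Then $\Theta=0$. Both connections are invariant
under the reflection, and the path can be chosen invariant, so $D=0$.
Hence $D=\Theta/12$ for all charges.
\smallskip

{\it The bubble transit.} Vary the charges of the two new tetrahedra,
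keeping them opposite. No total charge changes. On the cusp sections the
connection changes only inside a disc, so the periods are constant. We
may choose the branching so that $E$ has type $2$. If $(p,q)$ refers to
the positive tetrahedron, the negative one has $(-p,-q)$, and
$\Theta=2(p+q)$. By Lemma \ref{variation} and \eqref{Omega},
$$d[\nabla^{c'}]=\frac13\,d(p+q)=\frac{d\Theta}{6}.$$
So we may assume that $p=q=0$. The reflection exchanging the two new
tetrahedra then preserves the charges, and we must show that
$[\nabla^{c'}]=[\nabla^c]$.

Adding a collar with a flat product connection along the annulus of an
edge of $H$ does not change $[\nabla^c]$. We may therefore regard every
edge as having a handle, whose core is removed if the edge is in $H$. Let
$f$ be the opened face and $e$ its marked edge. Prolong the hexagon of
$f$ radially into the handles of its three edges, and as far as the
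removed core in the case of $e$. Let $U$ be a thin neighbourhood of the
union of this disc and the annulus that bounds the core of $e$. We choose
the flat connections on the handles so that $\nabla^c|_U$ is invariant
under a reflection $\sigma$ of $U$ that fixes the disc.

The exterior for $T'$ is obtained by replacing $U$ with a region $U'$. It
consists of the two new blocks, the handle of $E$, and the pieces that
complete the handles of the edges of $f$, including the core of $e$. The
two new rectangles add the angle $2\pi$ at $e$ and the angle $0$ at the
other two edges. So these pieces carry flat connections, and we can take
$\nabla^{c'}$ to be equal to $\nabla^c$ outside $U'$ and invariant under
the reflection inside $U'$.

Each of $U$ and $U'$ is the double of a ball along two discs. In $U$
these discs are the prolonged hexagon and a strip on the far side of $e$.
In $U'$ they are the union of the two new faces containing $E$, and the
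third new face prolonged across the core of $e$. Doubling a
diffeomorphism between the two balls, we represent the identification of
the exteriors by a map that is the identity outside $U$ and commutes with
the reflections. We now have two connections on $X$ that agree outside
$U$ and are $\sigma$-invariant in $U$.

The set $U\cap\partial X$ consists of a disc at the vertex of $f$
opposite to $e$, and of an annulus going around the tube. Near their
frontiers, and on the whole disc, both connections are flat and preserve
the normal. As in the first case, a $\sigma$-invariant path of gauge
transformations makes them equal on the disc, and equal on the annulus
outside a smaller annulus bounded by two $\sigma$-invariant meridians. In
particular the periods agree. On the smaller annulus, use
$\sigma$-invariant meridians and interpolate the metrics and the pairs
$(\Phi,\beta)$ linearly. Extend this path to the interior of $U$ and
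average under $\sigma$. The result is an admissible path that is constant
outside $U$ and $\sigma$-invariant in $U$. So $P=0$.
\end{proof}

\section{The exact QHFT functor}\label{FUNCTOR}

\subsection{Weighted bordisms}
Fix a pair $(Z,L)$. A {\it weighted bordism} $\Bb$ is a class of
distinguished triangulations of $(Z,L)$, modulo transits and isotopies
that fix $\partial Z$.

In \cite[Section 5.1]{BB3} a pair $(Z,L)$ is attached to every QHFT
bordism. Theorem 5.3 of that paper states that, for each admissible
choice of the cohomological weights, distinguished triangulations
representing these data exist and any two are related by transits. For
closed manifolds with a character defined on the whole manifold, see also
\cite[Section 4]{BB1} and \cite[Section 6]{BB2}. We use these results in
the form in which they are proved, with the moves performed inside the
given pair. Thus a QHFT bordism with weights determines a weighted
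bordism. This serves only to label the classes, and it plays no part in
the proof of Theorem \ref{main}.

For a distinguished triangulation $\Tt$ put
$$\phi(\Tt)=[\nabla^c]+\sum_{\Delta}\tau(\Delta).$$
By Proposition \ref{top} and \eqref{defect}, a transit $\Tt\to\Tt'$ of
defect $d$ gives
\begin{equation}\label{classical}
\phi(\Tt')=\phi(\Tt)+d.
\end{equation}
Defects are integers, so the set $\Pp(\Bb)=\phi(\Tt)+\Z$ depends only on
$\Bb$. We call its elements the {\it $p_1$-structures of $\Bb$}. The
number $\Ss(\Bb)=\Ss(\Tt)$ depends only on $\Bb$, by Proposition
\ref{known}.

Two weighted bordisms are {\it composable} along some boundary components
if gluing their triangulations there gives a distinguished triangulation.
Their $p_1$-structures are then composed by juxtaposing admissible
connections and adding the real parameters. This is well defined because
$P$ is additive. We denote both compositions by $*$.

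\subsection{Amplitudes}

\begin{teo}\label{main}
Let $N\geq3$ be odd, let $\Bb$ be a weighted bordism, and let
$\phi\in\Pp(\Bb)$. The tensor
$$\hH_N(\Bb,\phi)=\eta^{\,\phi-\phi(\Tt)}\ \hH_N(\Tt)$$
does not depend on the triangulation $\Tt$ of $\Bb$. It has the following
properties.
\begin{enumerate}
\item For every $\Tt$ we have $\hH_N(\Bb,\phi)=s\,\Hh_N(\Tt)$, with
$s^N=\Ss(\Bb)^{\kappa}$.
\item $\hH_N(\Bb,\phi+1)=\eta\,\hH_N(\Bb,\phi)$.
\item If $\Bb$ and $\Bb'$ are composable, then
$\phi'*\phi\in\Pp(\Bb'*\Bb)$ and
$$\hH_N(\Bb'*\Bb,\phi'*\phi)=\hH_N(\Bb',\phi')\circ\hH_N(\Bb,\phi).$$
\item For fixed $T$, $H$, branching, charge and $\phi$, it is a
single-valued holomorphic function of the moduli and the log-branches.
\end{enumerate}
\end{teo}

\begin{proof}
Invariance under transits follows from \eqref{quantum} and
\eqref{classical}, and invariance under isotopies from Lemma
\ref{torsor}. Property (1) follows from \eqref{compare}, since
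$\phi-\phi(\Tt)$ is an integer. Property (2) is immediate.

For (3), the connection of a glued triangulation is the juxtaposition of
the two connections, and $\sum\tau$ is additive. Hence
$\phi(\Tt'*\Tt)=\phi(\Tt')*\phi(\Tt)$. The state sums compose exactly,
since two glued boundary vertices, each of weight $N^{-1/2}$, make one
interior vertex.

For (4), note that $\phi(\Tt)$ does not involve the moduli or the
log-branches, and apply Lemma \ref{G}.
\end{proof}

Suppose that the amplitude is non-zero, and fix an $N$th root $s_0$ of
$\Ss(\Bb)^\kappa$. As $\eta$ is primitive, the map
$\phi\mapsto s_0^{-1}\hH_N(\Bb,\phi)$ is a bijection from $\Pp(\Bb)/N\Z$
to the set of the $N$ determinations of $\Hh_N(\Bb)$. In particular we
recover the fact, proved in \cite{BB4}, that branched state sums have no
sign ambiguity.

\section{Partition functions}\label{CLOSED}

\subsection{Canonical values}
Assume that $\partial Z=\emptyset$, so that $\partial X$ is a union of
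tori. A {\it framing} of $\Bb$ consists of a framing of $L$ and a
positive homology basis of each cusp section, up to sign. For the
partition functions of \cite[Section 6]{BB3}, a framing of the link
provides all these data.

\begin{teo}\label{closed}
A framing of a closed weighted bordism $\Bb$ determines an element of
$\Pp(\Bb)$. Hence it determines a complex number $\hH_N(\Bb)$, which is a
topological invariant and satisfies
$$\hH_N(\Bb)^N=\Hh_N(\Bb)^N\,\Ss(\Bb)^{\kappa}.$$
In particular, let $L$ be a non-empty framed link in a closed oriented
$3$-manifold $W$, and let $\rho$ be a $PSL(2,\C)$-character of $W$. Then
the quantum hyperbolic invariant $H_N(W,L,\rho)$ has a canonical
representative in $\C$, which is continuous in $\rho$.
\end{teo}

\begin{proof}
The framing identifies each boundary torus with $\R^2/\Z^2$, up to
isotopy and sign. Take an admissible connection $\nabla$ that is trivial
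along the tubes and translation invariant along the cusp sections. To
each cusp section attach a collar, along which the constant connection
form decreases linearly to zero. Then fill every torus with a copy of
$D^2\times S^1$, killing the meridian or the first basis element. Give it
the Levi-Civita connection of a fixed product metric that is rotationally
symmetric and cylindrical near the boundary.

We obtain a connection on a closed $3$-manifold. Choose a compact
oriented $4$-manifold $V$ that it bounds, and extend the connection to
$TV$ as a product near the boundary. Following \cite{At}, put
$$\phi_0=[\nabla]-\Bigl(\int_Vp_1-3\,{\rm sign}(V)\Bigr).$$
By the signature theorem and Novikov additivity, this does not depend on
$V$ or on the extension. Changing $\nabla$ along a path with fixed
boundary values adds $P$ to both terms. So $\phi_0$ depends only on $\Bb$
and the framing. We use the unique $\phi\in\Pp(\Bb)$ with
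$0\leq\phi-\phi_0<1$, and apply Theorem \ref{main}.

For a triple $(W,L,\rho)$, take the weights to be zero. The number $\Ss$
is then the exponentiated Cheeger--Chern--Simons invariant of $(W,\rho)$
\cite{N,BB2}, which is locally constant in $\rho$. With the principal
logarithm,
$$\hH_N(\Bb)\,\exp\Bigl(-\frac{\kappa}{N}\log\Ss\Bigr)$$
is a representative of $H_N(W,L,\rho)$. Nearby representations are
carried by one branched and charged triangulation, with moduli and
log-branches that vary continuously. So continuity follows from Theorem
\ref{main} (4).
\end{proof}

\subsection{The anomaly is not local}
The factor $\eta^{-\phi(\Tt)}$ is a global function of the triangulation.
It cannot be replaced by a product over the tetrahedra, even a
discontinuous one.

\begin{prop}\label{nogo}
There is no function $s$ from the set of flat/charged tetrahedra to
$\C^*$ such that the tensors $s(\Delta)\Rr_N(\Delta)$ satisfy all the
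$2\to3$ and bubble identities exactly.
\end{prop}

\begin{proof}
By \eqref{compare} we may replace $\Rr_N$ with $\hR_N$. Suppose that $s$
exists, and put $\tilde s=s^{-1}\eta^{-\tau}$. By Proposition
\ref{transit}, the quotient $\prod_{\rm new}\tilde s/\prod_{\rm
old}\tilde s$ is $\eta^{\Theta/12}$ for a $2\to3$ transit and
$\eta^{\Theta/6}$ for a bubble.

Let $\Delta[j]$ be obtained from $\Delta$ by adding $\epsilon$ to
$c_{j+1}$ and $-\epsilon$ to $c_{j+2}$. Put
$r_j(\Delta)=\tilde s(\Delta[j])/\tilde s(\Delta)$. In a transit, apply
this operation to every new tetrahedron, with $j$ the type of $E$ in it.
We get another transit with the same source, and $\Theta$ increases by
$2$ for each new tetrahedron. Omitting the types from the notation, we
find
\begin{equation}\label{r}
r(A)\,r(B)\,r(C)=\eta^{1/2},\qquad r(A)\,r(\bar A)=\eta^{2/3}.
\end{equation}
Here $A,B,C$ are the new tetrahedra of a $2\to3$ transit, and $\bar A$ is
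opposite to $A$ at $E$.

Fix the moduli and log-branches of $A,B,C$. Their charges are subject
only to the condition that the three central charges add up to $2$. So
the first relation in \eqref{r} shows that each of the three functions
$r$ has the form ${\rm const}\cdot t^{\,c(E)}$, with the same $t$.

Now let the central charges add up to $4$. Then those of
$\bar A,\bar B,\bar C$ add up to $2$, and these are the new tetrahedra of
the mirror transit. The product of all six values of $r$ is
$\eta^{1/2}t^2\cdot\eta^{1/2}$ by the first relation, and $\eta^2$ by the
second. Hence $t^2=\eta$.

A point of the manifold $\Ff$ of Lemma \ref{basic} gives moduli and
log-branches for transits of all twenty kinds. Apply the above to
$A=\Delta^4$, with positive sign, for the central edges $01$ and $12$. We
get $r_0(A)={\rm const}\cdot t_0^{c_0}$ and
$r_1(A)={\rm const}\cdot t_1^{c_1}$, with $t_0^2=t_1^2=\eta$. Since
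$A[0][1]=A[1][0]$, we have
$$r_0(A)\,r_1(A[0])=r_1(A)\,r_0(A[1]),$$
that is, $t_1=t_0^{-1}$. Therefore $\eta^2=1$, which is false.
\end{proof}

\subsection{Example: the figure-eight knot complement}
Take a positive tetrahedron $\Delta^+$ of modulus $w$ and a negative one
$\Delta^-$ of modulus $z$. Glue the faces $0,1,2,3$ of $\Delta^+$ to the
faces $2,3,0,1$ of $\Delta^-$. This is the branched ideal triangulation
of the figure-eight knot complement used in \cite[Section 6.3]{BB3}, and
$H$ is empty. The edge equations define the curve
$$\mathcal C:\quad w^2z^2=(1-w)(1-z),\qquad w,z\neq0,1.$$
Its discriminant in $z$ is $(1-w)(4w^2-w+1)$, so it is smooth and
connected. Charges and log-branches exist by \cite{N0,N}. We fix a
charge. The log-branches can be continued along any path in $\mathcal C$.

\begin{prop}\label{eight}
There is a closed loop of moduli and log-branches on this triangulation
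along which $\Hh_N$ does not vanish, and along which every continuous
determination of $\Hh_N$ is multiplied by $\zeta^{\pm4}$. Consequently
the ambiguity of $\Hh_N$ cannot be reduced continuously to any proper
subgroup of the $N$th roots of unity. Moreover, an $N$th root of
$\Ss^{k}$ cancels this monodromy only if $k\equiv\kappa$ mod $N$.
\end{prop}

\begin{proof}
Up to a non-zero factor, the state sum is
$$\Bigl(\sum_{n}\zeta^{n^2}\omega(u^+,v^+|n)\Bigr)
\Bigl(\sum_{n}\zeta^{-n^2}\omega(u^-/\zeta,v^-|n)^{-1}\Bigr).$$
Each bracket is a rational function on the irreducible curve $u^N+v^N=1$.
It tends to a non-zero Gauss sum as $(u,v)\to(0,1)$, so it has finitely
many zeros. Hence the state sum vanishes only above finitely many points
of $\mathcal C$.

Let $g_1$ and $g_2$ be loops in $\mathcal C$ with a common base point,
avoiding these points and going once around the punctures $(w,z)=(0,1)$
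and $(1,0)$ respectively. The winding numbers of $(w,1-w,z,1-z)$ along
them are $(1,0,0,2)$ and $(0,2,1,0)$. All winding numbers vanish on the
commutator $[g_1,g_2]$, so it lifts to a closed loop of log-branches.

On a commutator, $\int dR=\frac12\int(x\,dy-y\,dx)$ equals
$\pm(\delta_1x\,\delta_2y-\delta_1y\,\delta_2x)$, where $\delta_i$
denotes the increment along $g_i$. So $R(\Delta^+)-R(\Delta^-)$ changes
along the loop by
$$\pm(2\pi i)^2\bigl(2-(-2)\bigr)=\mp16\pi^2.$$
A continuous $N$th root of $\Ss^k$ is therefore multiplied by
$\zeta^{\pm16k}$. The function $\hH_N$ is single-valued, and it is
$\Hh_N$ times such a root with $k=\kappa$. Since $16\kappa\equiv-4$ mod
$N$ and $N$ is odd, all the claims follow.
\end{proof}

\end{document}
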